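\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\drawlayer}{
  \foreach \k in {1,...,6}{
    \draw[gray!60] (0,\k-0.5)--(1,\k-0.5) (2,\k-1)--(1,\k-0.5)--(2,\k)
                   (4,\k-1)--(5,\k-0.5)--(4,\k) (5,\k-0.5)--(6,\k-0.5);
    \fill (1,\k-0.5) circle (1.8pt) (5,\k-0.5) circle (1.8pt);
    \node[left] at (0,\k-0.5) {\scriptsize $\k$};
    \node[right] at (6,\k-0.5) {\scriptsize $\k$};}
  \foreach \y/\h in {0/0,1/1.5,2/1.5,3/3,4/4.5,5/4.5,6/6}{
    \draw[gray!60] (2,\y)--(3,\h)--(4,\y);
    \fill (2,\y) circle (1.8pt) (3,\h) circle (1.8pt) (4,\y) circle (1.8pt);}
  \foreach \x/\w in {2/a,3/b,4/c}{
    \node at (\x,-0.4) {\small $\w_0$};
    \node at (\x,6.4) {\small $\w_6$};}
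  \node[below] at (1,0.5) {\small $u_1$}; \node[above] at (1,5.5) {\small $u_6$};
  \node[below] at (5,0.5) {\small $v_1$}; \node[above] at (5,5.5) {\small $v_6$};}
\newcommand{\route}[6]{\draw[very thick,#1]
  (0,#2-0.5)--(1,#2-0.5)--(2,#3)--(3,#4)--(4,#5)--(5,#6-0.5)--(6,#6-0.5);}

\begin{document}

\title{A short proof of the hardness of routing two pairs on one face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naves proved that the edge-disjoint paths problem is strongly NP-complete in undirected planar graphs with two demand edges whose ends lie on the infinite face. We give a short proof of this theorem, by a direct reduction from satisfiability. It has a single gadget, in which $2m$ paths are offered $2m+1$ parallel lanes, and it needs no uncrossing argument. Once oriented, the same graph also proves Naves's theorem for planar acyclic digraphs.
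\end{abstract}

\section{Introduction}

The edge-disjoint paths problem asks to join given pairs of terminals by prescribed numbers of paths, no edge being used twice. In undirected graphs it is polynomial when the total number of paths is fixed, by a theorem of Robertson and Seymour~\cite{RS}. When the graph is planar, the terminals lie on one face, and supply and demand together are Eulerian, Okamura and Seymour~\cite{OS} showed that the cut condition decides feasibility.

Schw\"arzler~\cite{Schwarzler} proved that without the Eulerian assumption, the problem with terminals on one face is NP-complete. M\"uller~\cite{Muller} had earlier obtained NP-completeness for planar digraphs with two pairs of terminals. Answering a question of M\"uller, Naves~\cite{Naves} showed that two pairs on one face are already hard in undirected graphs. His proof is the only one we are aware of. Its main difficulty is that undirected paths may leave the rows and columns intended for them. He controls them by uncrossing the solution, inserting large buffers, following the paths formed by the unused edges (the \emph{no-paths}), and analysing several configurations of adjacent gadgets. He treats acyclic digraphs by a second reduction, with other gadgets.

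In this paper we prove both of these theorems with one construction. Each of our gadgets lies between two tight cuts and is traversed by all the paths. Hence no path can stray, and the gadgets can be analysed one at a time. The only result we assume is the NP-completeness of satisfiability~\cite{Cook}.

Several ingredients come from earlier work. From~\cite{Schwarzler,Naves} we keep the layout with variables in one direction and clauses in the other, and the idea of testing a clause with two paths that must change sides. Tight cuts, and vertices of degree three as a way to forbid crossings, are used as in~\cite{Naves}. The unused lane of our gadget can be seen as a local version of a no-path. The new ingredients are the gadget itself and its insertion along the diagonal of a grid.

\section{Definitions}

An instance of the \emph{edge-disjoint paths problem} consists of a graph $G$, a \emph{demand graph} $H$ whose vertices, the \emph{terminals}, are vertices of $G$, and a \emph{request} $r(h)\in\mathbb N$ for each edge $h$ of $H$. A \emph{solution} is a family of pairwise edge-disjoint paths of $G$, made of $r(h)$ paths between the ends of $h$ for each $h$. This is the integer multiflow problem with unit capacities. The \emph{arc-disjoint paths problem} is its directed analogue. Both belong to NP. Paths are always simple, which loses no generality.

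For a set $U$ of vertices, the \emph{cut} $\delta(U)$ is the set of edges with exactly one end in $U$. We assemble our graph from pieces having \emph{dangling edges}, that is, edges with one free end. \emph{Gluing} two dangling edges replaces them by one edge between their attached ends.

\section{Outline of the proof}

Consider a formula with $m$ clauses. In an $m\times m$ grid, we ask for $m$ paths from left to right and $m$ paths from top to bottom. The rows and the columns form a solution, in which row $j$ crosses column $j$ on the diagonal. We remove the diagonal vertices and pull the two halves of the grid apart. The $2m$ paths now run side by side through the gap, and $m$ crossings are missing, one for each clause.

We fill the gap with one \emph{layer} for each variable. A layer has one more lane than there are paths, and each entering path steps either up or down to reach a lane. A path that steps up forces all the paths above it to do the same. If the variable appears positively in clause $j$, the two paths of this clause may cross when they step up. If it appears negatively, they may cross when they step down. We arrange that every clause is entirely positive or entirely negative, and we place the positive clauses below the negative ones. Then a layer cannot serve clauses of both kinds, so it behaves as a Boolean variable.

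\section{Preliminaries}

Call a formula $C_1\land\dots\land C_m$ in conjunctive normal form \emph{sorted} if, for some $p$ with $1\le p<m$, the clauses $C_1,\dots,C_p$ have only positive literals, the clauses $C_{p+1},\dots,C_m$ have only negative literals, and $C_p$ and $C_{p+1}$ have no variable in common. The next lemma is the well-known hardness of monotone satisfiability~\cite{Gold}.

\begin{lemma}\label{lem:sorted}
Satisfiability of sorted formulas is NP-complete.
\end{lemma}

\begin{proof}
Take any formula in conjunctive normal form. For each variable $x$, introduce a new variable $x^*$, replace every occurrence of $\lnot x$ by $x^*$, and then add the clause $\lnot x\lor\lnot x^*$. An assignment satisfying the old formula extends to the new one by $x^*=\lnot x$. An assignment satisfying the new formula satisfies the old one, since $x^*$ implies $\lnot x$. Now list the positive clauses, then a clause consisting of one fresh variable, then the negative clauses.
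\end{proof}

From now on, $\varphi$ is a sorted formula over the variables $x_1,\dots,x_n$, with $m$ and $p$ as above.

\section{Implementing the layers}

The \emph{layer} of a variable $x$ is built as follows (see Figure~\ref{fig:layer}).
\begin{itemize}
\item For $0\le\ell\le 2m$, take a path $a_\ell b_\ell c_\ell$, called \emph{lane} $\ell$.
\item For $1\le k\le 2m$, add a vertex $u_k$ adjacent to $a_{k-1}$ and $a_k$, and a vertex $v_k$ adjacent to $c_{k-1}$ and $c_k$. Attach a dangling edge, \emph{input} $k$, to $u_k$, and another one, \emph{output} $k$, to $v_k$.
\item For each clause $C_j$ containing the literal $x$, identify $b_{2j-1}$ with $b_{2j}$. For each clause $C_j$ containing the literal $\lnot x$, identify $b_{2j-2}$ with $b_{2j-1}$.
\end{itemize}
Two lanes whose middle vertices are identified form a \emph{pinched pair}. The pinched pairs are disjoint: two of them could only share lane $2p$, and $x$ does not occur in both $C_p$ and $C_{p+1}$. So the identified vertices have degree four, and all other vertices have degree at most three. Since only consecutive lanes are pinched, the layer can be drawn without crossings in a rectangle, with the inputs in order on one side and the outputs in the same order on the opposite side.

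\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.7cm]
\begin{scope}
\drawlayer
\route{solid}{1}{1}{1.5}{2}{2}
\route{dashed}{2}{2}{1.5}{1}{1}
\route{solid}{3}{3}{3}{3}{3}
\route{dashed}{4}{4}{4.5}{4}{4}
\route{solid}{5}{5}{4.5}{5}{5}
\route{dashed}{6}{6}{6}{6}{6}
\end{scope}
\begin{scope}[shift={(8.5,0)}]
\drawlayer
\route{solid}{1}{0}{0}{0}{1}
\route{dashed}{2}{1}{1.5}{1}{2}
\route{solid}{3}{2}{1.5}{2}{3}
\route{dashed}{4}{3}{3}{3}{4}
\route{solid}{5}{4}{4.5}{5}{6}
\route{dashed}{6}{5}{4.5}{4}{5}
\end{scope}
\end{tikzpicture}
\caption{A layer with $m=3$, $x\in C_1$ and $\lnot x\in C_3$. On the left, $x$ is true and paths $1$ and $2$ are exchanged. On the right, $x$ is false and paths $5$ and $6$ are exchanged.}
\label{fig:layer}
\end{figure}

A \emph{traversal} of the layer is a family of edge-disjoint paths $P_1,\dots,P_{2m}$ in it, where $P_k$ starts with input $k$ and ends with some output $\pi(k)$. Thus $\pi$ is a permutation of $\{1,\dots,2m\}$. We say that a value of $x$ \emph{satisfies} a clause if the value is true and the clause contains $x$, or the value is false and the clause contains $\lnot x$.

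\begin{lemma}\label{lem:exists}
Suppose that one value of $x$ satisfies $C_j$ for all $j$ in a set $J$. Then there is a traversal whose permutation exchanges $2j-1$ and $2j$ for each $j\in J$, and fixes all other indices.
\end{lemma}

\begin{proof}
If the value is true, route every $P_k$ along $u_ka_kb_kc_kv_k$. If it is false, route every $P_k$ along $u_ka_{k-1}b_{k-1}c_{k-1}v_k$. In both cases, for each $j\in J$, the paths $P_{2j-1}$ and $P_{2j}$ have the same middle vertex. Exchange their second halves.
\end{proof}

\begin{lemma}\label{lem:value}
For every traversal, there is a value of $x$ that satisfies all the clauses $C_j$ such that $\pi(k)<2j\le k$ for some $k$.
\end{lemma}

\begin{proof}
Two edge-disjoint paths cannot both pass through a vertex of degree at most three. As every input and every output is used, $u_k$ and $v_{\pi(k)}$ are the only vertices of $P_k$ outside the lanes. So between these two vertices, $P_k$ stays in one lane or in one pinched pair. It enters at a vertex $a_{\lambda(k)}$ and leaves at a vertex $c_{\mu(k)}$, where
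\[
\lambda(k)\in\{k-1,\,k\},\qquad \mu(k)\in\{\pi(k)-1,\,\pi(k)\}.
\]
These vertices also have degree at most three, so $\lambda$ and $\mu$ are injective. Hence $i<k$ implies $\lambda(i)<\lambda(k)$, and $\pi(k)<\pi(i)$ implies $\mu(k)<\mu(i)$. In particular,
\begin{equation}\label{eq:push}
\text{if }\lambda(i)=i,\text{ then }\lambda(k)=k\text{ for all }k\ge i.
\end{equation}
We set $x$ to true if $\lambda(2p)=2p$, and to false otherwise.

Suppose that $\pi(k)<2j\le k$. Since $\pi$ is a permutation, there is an $i$ with $i<2j\le\pi(i)$. Then $\lambda(i)<\lambda(k)$ and $\mu(i)>\mu(k)$. The pinched pairs being disjoint pairs of consecutive lanes, this reversal is possible only if lanes $\lambda(i)$ and $\lambda(k)$ form a pinched pair. Thus $\lambda(k)=\lambda(i)+1$. As $\lambda$ is strictly increasing, $k=i+1$, that is, $i=2j-1$ and $k=2j$. There are two cases.
\begin{itemize}
\item If $\lambda(2j)=2j$, the pinched pair is $\{2j-1,2j\}$, so $C_j$ contains $x$. Then $j\le p$, and $x$ is true by~\eqref{eq:push}.
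\item If $\lambda(2j)=2j-1$, the pinched pair is $\{2j-2,2j-1\}$, so $C_j$ contains $\lnot x$. Then $j>p$, and $x$ is false by~\eqref{eq:push}.\qedhere
\end{itemize}
\end{proof}

\section{Reduction}

Take the grid with vertices $(\alpha,\beta)$, $1\le\alpha,\beta\le m$, in Cartesian coordinates. Add four terminals $s$, $s'$, $t$, $t'$, joined to all the vertices of its left, right, top and bottom sides respectively. \emph{Row} $\beta$ is the path $s,(1,\beta),\dots,(m,\beta),s'$, and \emph{column} $\alpha$ is the path $t,(\alpha,m),\dots,(\alpha,1),t'$.

Delete each diagonal vertex $(j,j)$, leaving its four edges dangling. We name them after their position around $(j,j)$:
\[
e_{2j-1}\ \text{(left)},\qquad e_{2j}\ \text{(top)},\qquad f_{2j-1}\ \text{(bottom)},\qquad f_{2j}\ \text{(right)}.
\]
The grid falls into two halves with no edge between them,
\[
A=\{s,t\}\cup\{(\alpha,\beta):\alpha<\beta\}
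\qquad\text{and}\qquad
B=\{s',t'\}\cup\{(\alpha,\beta):\alpha>\beta\}.
\]
The edges $e_k$ are attached to $A$ and the edges $f_k$ to $B$. Let $L_i$ be the layer of $x_i$. For every $k$, glue $e_k$ to input $k$ of $L_1$, output $k$ of $L_i$ to input $k$ of $L_{i+1}$ for $1\le i<n$, and output $k$ of $L_n$ to $f_k$. This is the graph $G_\varphi$ (see Figure~\ref{fig:graph}). We request $m$ paths from $s$ to $s'$, called \emph{horizontal}, and $m$ paths from $t$ to $t'$, called \emph{vertical}.

The graph has $O(m^2+mn)$ vertices and edges. Along the diagonal, both the $e_k$ and the $f_k$ appear in the order of their indices. So we can pull the two halves apart and draw the layers side by side in the strip between them. This is a planar drawing of $G_\varphi$, with $s,t,s',t'$ in this order on the infinite face.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.7cm]
\foreach \k in {1,...,6}{
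  \draw (1,\k+0.5)--(8,\k+0.5);
  \node[above] at (0.3,\k+0.45) {\small $e_{\k}$};
  \node[above] at (8.7,\k+0.45) {\small $f_{\k}$};}
\foreach \x/\w in {1/L_1,3.6/\cdots,6.2/L_n}{
  \filldraw[fill=gray!20,rounded corners=2pt] (\x,1) rectangle (\x+1.8,7);
  \node at (\x+0.9,4) {$\w$};}
\draw[thick] (-3.5,1.5)--(1,1.5)
  (-3.5,1.5)--(-1,3)--(-0.5,3.5)--(1,3.5)
  (-3.5,1.5)--(-2,4)--(-1,5)--(-0.5,5.5)--(1,5.5);
\draw[thick,dashed] (-3.5,6.5)--(1,6.5)
  (-3.5,6.5)--(-1,5)--(-0.5,4.5)--(1,4.5)
  (-3.5,6.5)--(-2,4)--(-1,3)--(-0.5,2.5)--(1,2.5);
\draw[thick,dashed] (12.5,1.5)--(8,1.5)
  (12.5,1.5)--(10,3)--(9.5,3.5)--(8,3.5)
  (12.5,1.5)--(11,4)--(10,5)--(9.5,5.5)--(8,5.5);
\draw[thick] (12.5,6.5)--(8,6.5)
  (12.5,6.5)--(10,5)--(9.5,4.5)--(8,4.5)
  (12.5,6.5)--(11,4)--(10,3)--(9.5,2.5)--(8,2.5);
\foreach \x/\y in {-3.5/1.5,-3.5/6.5,-2/4,-1/3,-1/5,12.5/1.5,12.5/6.5,11/4,10/3,10/5}
  {\fill (\x,\y) circle (2.2pt);}
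\node[left] at (-3.5,1.5) {$s$};   \node[left] at (-3.5,6.5) {$t$};
\node[right] at (12.5,1.5) {$t'$}; \node[right] at (12.5,6.5) {$s'$};
\node at (-3.5,4) {$A$};           \node at (12.5,4) {$B$};
\end{tikzpicture}
\caption{The graph $G_\varphi$ for $m=3$, turned by $45$ degrees. In $A$ and $B$, the rows are solid and the columns are dashed.}
\label{fig:graph}
\end{figure}

\subsection{Cuts}

For $0\le i\le n$, the cut $\delta(A\cup V(L_1)\cup\dots\cup V(L_i))$ has $2m$ edges and separates the ends of all $2m$ requested paths. It is therefore \emph{tight}: in a solution, each path uses exactly one of its edges, and each of its edges is used. Consequently, each path starts in $A$, leaves it by some $e_k$, runs once through each of $L_1,\dots,L_n$ in this order, and enters $B$ by some $f_{k'}$. In particular, \emph{a solution induces a traversal of every layer}.

\begin{lemma}\label{lem:cut}
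In any solution, and for each $j\in\{1,\dots,m\}$, some vertical path uses edges $e_k$ and $f_{k'}$ with $k'<2j\le k$.
\end{lemma}

\begin{proof}
Let $U=\{s\}\cup\{(\alpha,\beta)\in A:\alpha<j\}$. The cut $\delta(U)$ consists of one edge from each row $\beta$, which is $e_{2\beta-1}$ when $\beta\le j$, and of two edges from each column $\alpha<j$, namely $e_{2\alpha}$ and the edge at $t$. So it has $m+2(j-1)$ edges, and it contains $e_1,\dots,e_{2j-1}$. Each of the $m$ horizontal paths uses at least one edge of $\delta(U)$. Each vertical path uses an even number of them, since its ends are outside $U$. Hence at most $j-1$ vertical paths use one of $e_1,\dots,e_{2j-1}$.

A half-turn of the grid exchanges $A$ with $B$, $s$ with $s'$, $t$ with $t'$, and $e_k$ with $f_{2m+1-k}$. So the same count in $B$, with $m+1-j$ in place of $j$, shows that at most $m-j$ vertical paths use one of $f_{2j},\dots,f_{2m}$. As $(j-1)+(m-j)<m$, some vertical path avoids both sets of edges.
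\end{proof}

\subsection{Proof of the reduction}

\begin{theorem}[Naves~\cite{Naves}]\label{th:main}
The edge-disjoint paths problem is strongly NP-complete for undirected planar graphs with two demand edges and all terminals on the boundary of the infinite face.
\end{theorem}

\begin{proof}
The instance above is built in polynomial time, its capacities are $1$ and its two requests are $m$. By Lemma~\ref{lem:sorted}, it is enough to show that it has a solution if and only if $\varphi$ is satisfiable.

Suppose that an assignment satisfies $\varphi$. For each clause, choose one variable whose value satisfies it, and let $J_i$ be the set of indices of the clauses for which $x_i$ is chosen. In each $L_i$, take the traversal given by Lemma~\ref{lem:exists} for $J_i$. For every $j$, the indices $2j-1$ and $2j$ are exchanged in exactly one layer and fixed in the others. Put end to end, the traversals therefore link $e_{2j-1}$ to $f_{2j}$, which reconnects row $j$, and $e_{2j}$ to $f_{2j-1}$, which reconnects column $j$. The reconnected rows and columns form a solution.

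Conversely, suppose that there is a solution. Give each $x_i$ the value provided by Lemma~\ref{lem:value} for the induced traversal of $L_i$. Let $C_j$ be a clause. By Lemma~\ref{lem:cut}, some path enters $L_1$ by an input of index at least $2j$, and leaves $L_n$ by an output of index less than $2j$. Let $L_i$ be the first layer that it leaves by an output of index less than $2j$, and let $k$ be the index of its input in this layer. Then $\pi(k)<2j\le k$ in the traversal of $L_i$, so the value of $x_i$ satisfies $C_j$. Hence $\varphi$ is satisfied.
\end{proof}

\section{Directed case}

\begin{theorem}[Naves~\cite{Naves}]\label{th:dag}
The arc-disjoint paths problem is strongly NP-complete for planar acyclic digraphs with two demand arcs and all terminals on the boundary of the infinite face.
\end{theorem}

\begin{proof}
In $G_\varphi$, orient the edges of the rows from left to right, those of the columns from top to bottom, and those of the layers from the inputs towards the outputs, in the order $u,a,b,c,v$. The terminals become sources or sinks, and $\alpha-\beta$ increases along every arc between two grid vertices. So each of $A,L_1,\dots,L_n,B$ is acyclic. The remaining arcs go from one of these parts to the next, so the whole digraph is acyclic.

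If $\varphi$ is satisfiable, the paths built in the proof of Theorem~\ref{th:main} are directed. Conversely, a directed solution is also an undirected one, so its existence implies that $\varphi$ is satisfiable.
\end{proof}

As observed in~\cite{Naves}, two terminals are enough if directed cycles are allowed.

\begin{corollary}
The arc-disjoint paths problem is strongly NP-complete for planar digraphs with two opposite demand arcs $yz$ and $zy$, where $y$ and $z$ lie on the boundary of the infinite face.
\end{corollary}

\begin{proof}
In the digraph of Theorem~\ref{th:dag}, merge $t'$ and $s$ into a vertex $y$, and merge $t$ and $s'$ into a vertex $z$. The merged terminals are consecutive around the infinite face, so the digraph remains planar, with $y$ and $z$ on that face. Since $s,t$ were sources and $s',t'$ were sinks, the directed $(y,z)$-paths are the former $(s,s')$-paths, and the directed $(z,y)$-paths are the former $(t,t')$-paths.
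\end{proof}

Naves also derives from his directed reduction that the problem in planar digraphs stays hard when one of the two requests is $1$. We do not reprove this variant.

\end{document}
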